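\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,float,bm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\SRRM}{SRRM}
\DeclareMathOperator{\LM}{LM}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
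\newcommand{\E}{\mathbb E}
\newcommand{\LK}{\mathbb L/\mathbb K}
\newcommand{\Lx}{\mathbb L[\bm x;\bm\sigma]}

\title{A short proof of the minimum distance formula\\
for sum-rank Reed--Muller-type codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\LK$ be a finite Abelian Galois extension. Neri and Zampella identified the sum-rank metric space $\End_{\K}(\LL)^t$ with a quotient of a multivariate skew polynomial ring, and found the exact dimension and minimum distance of the codes spanned by lower sets of monomials, including the Reed--Muller-type codes. We give a short, self-contained proof of these results in the same generality. It rests on one nonvanishing lemma, derived from Artin's independence of characters. The representation of the ambient space follows by comparing dimensions. The lower bound on the distance and its sharpness each follow by solving a homogeneous linear system with more unknowns than equations. No Dickson or Moore matrices, colon ideals, or factorizations of skew polynomials are needed. The rank identities for Dickson and Moore matrices, on which the original proof depends, are recovered afterwards in a few lines.
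\end{abstract}

\section{Introduction}

\paragraph{Background and motivation.}
An affine Cartesian code consists of the values of the polynomials of bounded degree on a finite grid \cite{GT2013,LRMV2014}. Its minimum distance is governed by the Alon--F\"uredi theorem \cite{AF,BCPS2018}, and can also be read off from leading monomials by means of the footprint bound \cite{GH2000}. The latter approach extends to every set of monomials closed under divisibility \cite{CLMS2021}.

In the \emph{sum-rank metric}, a word is a tuple of linear maps, called blocks, and its weight is the sum of their ranks. Evaluation codes for this metric come from skew polynomials, the univariate case being that of linearized Reed--Solomon codes \cite{MP2018}. Augot, Couvreur, Lavauzelle, and Neri treated several variables and one block over Abelian Galois extensions, and computed the minimum distance with the help of Moore and Dickson matrices \cite{ACLN}. Berardini and Caruso treated several variables and several blocks over finite fields. They bounded the distance from below by applying the Schwartz--Zippel lemma with multiplicities to a reduced norm \cite{BC2025}.

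Neri and Zampella \cite{NZ} extended the construction of \cite{ACLN} to several blocks and obtained the exact parameters in every degree. Their proof, the only one we know in this generality, first establishes an exact algebraic formula for the weight of every word. The weight is identified with the rank of a generalized Moore matrix, then with the rank of a Dickson matrix, and then with the codimension of a colon ideal. Words of minimum weight are built from right divisors of central polynomials.

\paragraph{Our contributions.}
We show that the parameters can be found without any such formula. Let $\Gal(\LK)=\langle\sigma_1\rangle\times\cdots\times\langle\sigma_m\rangle$, where $\sigma_i$ has order $n_i$. For each $i$, take $t_i$ nonzero elements $\alpha_{i,j}$ of the field fixed by the $\sigma_h$ with $h\ne i$, whose norms $\lambda_{i,j}$ from that field to $\K$ are distinct. Put
\[
t:=t_1\cdots t_m,\qquad \nu_i:=n_it_i,\qquad H_i:=\prod_{j=1}^{t_i}(x_i^{n_i}-\lambda_{i,j}).
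\]
We reprove the three main statements of \cite{NZ}. First, the substitutions $x_i\mapsto\alpha_{i,j_i}\sigma_i$ induce an isomorphism (Theorem~\ref{thm:representation})
\[
\frac{\LL[x_1,\ldots,x_m;\sigma_1,\ldots,\sigma_m]}{(H_1,\ldots,H_m)}\cong\End_{\K}(\LL)^t.
\]
Second, for every nonempty lower set $D\subseteq\prod_i\{0,\ldots,\nu_i-1\}$, the monomials with exponents in $D$ span a code of dimension $\#D$ and minimum distance (Theorem~\ref{thm:lower-set})
\[
\min_{\bm u\in D}\prod_{i=1}^m(\nu_i-u_i).
\]
Third, suppose that $\nu_1\ge\cdots\ge\nu_m$ and $r=\sum_{i>s}(\nu_i-1)+\ell$ with $0\le\ell<\nu_s-1$. Then the polynomials of total degree at most $r$ give a code of minimum distance $(\nu_s-\ell)\prod_{i<s}\nu_i$ (Theorem~\ref{thm:total-degree}).

The starting point is Lemma~\ref{lem:nonvanishing}: if the leading monomial $\bm x^{\bm u}$ of a polynomial $F$ satisfies $u_i<\nu_i$ for all $i$, then $F$ has a nonzero evaluation, whatever its other monomials are. After that, we interpolate twice. If such an $F$ had weight less than $\prod_i(\nu_i-u_i)$, a count of unknowns would give a nonzero $A$, of degree less than $\nu_i-u_i$ in each $x_i$, that kills the image of $F$ in every block. The product $AF$ would contradict the lemma. Conversely, the same count gives a nonzero polynomial in $x_i$ of degree at most $u_i$ that kills $u_i$ prescribed basis vectors. The product of these $m$ polynomials has weight at most $\prod_i(\nu_i-u_i)$. Apart from linear algebra, we use only the Galois correspondence and Artin's independence of characters.

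The theorems are due to Neri and Zampella, and the individual devices have precedents. Multiplying by a box of monomials is the footprint argument, used in this setting in \cite{ACLN,NZ}. The words of minimum weight in those papers are also products of univariate polynomials. Killing the support of a word by interpolation is the idea behind the error-locating pairs of Pellikaan and K\"otter \cite{P1992,K1992}, whose rank-metric versions appear in \cite{MPP2017,ACLN}. For a single block, Artin's theorem and a dimension count give the representation in \cite{ACLN,BC2025}. Finally, Lemma~\ref{lem:nonvanishing} is an operator analogue of a simple form of the Combinatorial Nullstellensatz \cite{Alon}; see \cite{ABP} for a skew version with evaluation at points. Our contribution is to combine these ideas into a direct proof that bypasses both the matrix theory and the divisor theory of \cite{NZ}.

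\paragraph{Organization of the paper.}
Section~\ref{sec:preliminaries} collects the definitions and the two facts from Galois theory that we need. Section~\ref{sec:representation} proves the nonvanishing lemma and the representation theorem. Section~\ref{sec:codes} computes the parameters of the codes, which completes the proof. Section~\ref{sec:comparison} recovers the Dickson--Moore identities and compares the argument with that of \cite{NZ}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation and the sum-rank metric}

We write $\mathbb N=\{0,1,2,\ldots\}$. For $\bm u,\bm v\in\mathbb N^m$, we put $|\bm u|:=u_1+\cdots+u_m$, and $\bm v\le\bm u$ means that $v_i\le u_i$ for all $i$. A tuple $\bm a$ of positive integers determines the box
\[
\Delta(\bm a):=\{\bm u\in\mathbb N^m\mid u_i<a_i\text{ for all }i\}.
\]

Let $\LK$ be a field extension of finite degree $N$. We identify an element of $\LL$ with the map of multiplication by that element. This makes $\End_{\K}(\LL)\cong\K^{N\times N}$ a left $\LL$-vector space of dimension $N$. The \textbf{sum-rank weight} on $\End_{\K}(\LL)^t$ is
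\[
\srk(T_1,\ldots,T_t):=\sum_{j=1}^t\dim_{\K}T_j(\LL).
\]
The \textbf{minimum distance} $d_{\min}(\mathcal C)$ of a nonzero $\LL$-subspace $\mathcal C$ is the least weight of its nonzero elements.

\subsection{Abelian Galois extensions}

We assume from here on that $\LK$ is Galois, with group
\[
G=\langle\sigma_1\rangle\times\cdots\times\langle\sigma_m\rangle.
\]
Let $n_i\ge1$ be the order of $\sigma_i$, and put $\bm n:=(n_1,\ldots,n_m)$. Thus, $N=n_1\cdots n_m$, and the maps $\bm\sigma^{\bm a}:=\sigma_1^{a_1}\cdots\sigma_m^{a_m}$ with $\bm a\in\Delta(\bm n)$ are the distinct elements of $G$.

Artin's theorem \cite[Chapter~VI, Theorem~4.1]{Lang} states that distinct homomorphisms from a group to $\LL^*$ are linearly independent over $\LL$. In particular, the elements of $G$ are linearly independent in $\End_{\K}(\LL)$. Hence they form an $\LL$-basis, and $\End_{\K}(\LL)$ is the skew group algebra denoted by $\LL[G]$ in \cite{NZ}.

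Let $\E_i$ be the subfield fixed by all $\sigma_h$ with $h\ne i$. By the Galois correspondence, $\E_i/\K$ is cyclic of degree $n_i$, with group generated by the restriction of $\sigma_i$. Only the identity fixes all the $\E_i$, so their compositum is $\LL$. Consequently, if $\mathcal B_i$ is a $\K$-basis of $\E_i$ for each $i$, then
\begin{equation}\label{eq:span}
\LL=\Span_{\K}\{\beta_1\cdots\beta_m\mid\beta_i\in\mathcal B_i\}.
\end{equation}

\subsection{Multivariate skew polynomials}

The ring $\Lx:=\LL[x_1,\ldots,x_m;\sigma_1,\ldots,\sigma_m]$ has the monomials $\bm x^{\bm u}:=x_1^{u_1}\cdots x_m^{u_m}$, $\bm u\in\mathbb N^m$, as a basis over $\LL$ on the left. Its variables commute with each other and satisfy $x_ic=\sigma_i(c)x_i$ for $c\in\LL$.

For $F\ne0$, let $\LM(F)$ be the largest monomial of $F$ in the lexicographic order with $x_1>\cdots>x_m$. Since $(c\bm x^{\bm v})(c'\bm x^{\bm u})=c\,\bm\sigma^{\bm v}(c')\,\bm x^{\bm v+\bm u}$, a product of nonzero polynomials $A$ and $F$ is nonzero, and
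\begin{equation}\label{eq:LM}
\LM(AF)=\LM(A)\LM(F).
\end{equation}

\section{A nonvanishing lemma and the representation of the ambient space}\label{sec:representation}

\begin{notation}\label{not:data}
For each $i\in\{1,\ldots,m\}$, let $t_i\ge1$ and let $\alpha_{i,1},\ldots,\alpha_{i,t_i}\in\E_i^*$ be such that the $t_i$ norms
\[
\lambda_{i,j}:=\N_{\E_i/\K}(\alpha_{i,j})=\prod_{k=0}^{n_i-1}\sigma_i^k(\alpha_{i,j})\in\K^*,\qquad 1\le j\le t_i,
\]
are distinct. The blocks are indexed by $J:=\prod_i\{1,\ldots,t_i\}$, which has $t:=t_1\cdots t_m$ elements. Put $\nu_i:=n_it_i$ and $\bm\nu:=(\nu_1,\ldots,\nu_m)$. The $Nt$ monomials $\bm x^{\bm u}$ with $\bm u\in\Delta(\bm\nu)$ are called \textbf{reduced}. Finally, $H_\Lambda$ is the two-sided ideal of $\Lx$ generated by the central polynomials
\[
H_i:=\prod_{j=1}^{t_i}(x_i^{n_i}-\lambda_{i,j}),\qquad 1\le i\le m.
\]
\end{notation}

Fix $\bm j\in J$ and consider the operators $T_i:=\alpha_{i,j_i}\sigma_i$ on $\LL$. They satisfy $T_ic=\sigma_i(c)T_i$ for $c\in\LL$. They also commute with each other, because $\sigma_i$ fixes $\alpha_{h,j_h}$ for $h\ne i$. Therefore,
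\[
\Phi_{\bm j}\colon\Lx\longrightarrow\End_{\K}(\LL),\qquad
\sum_{\bm u}c_{\bm u}\bm x^{\bm u}\longmapsto\sum_{\bm u}c_{\bm u}T_1^{u_1}\cdots T_m^{u_m},
\]
is an $\LL$-linear ring homomorphism. We set $\bm\Phi:=(\Phi_{\bm j})_{\bm j\in J}$ and $\srk(F):=\srk(\bm\Phi(F))$. Expanding the powers of the $T_i$ gives
\begin{equation}\label{eq:monomials}
\Phi_{\bm j}(\bm x^{\bm u})=\gamma_{\bm j,\bm u}\,\bm\sigma^{\bm u},
\qquad\text{where}\quad
\gamma_{\bm j,\bm u}:=\prod_{i=1}^m\prod_{k=0}^{u_i-1}\sigma_i^k(\alpha_{i,j_i})\ne0.
\end{equation}
In particular,
\begin{equation}\label{eq:norm}
\Phi_{\bm j}(x_i^{n_i})=\lambda_{i,j_i}\id_{\LL}.
\end{equation}

\begin{lemma}[Nonvanishing]\label{lem:nonvanishing}
Let $0\ne F\in\Lx$. If $\LM(F)$ is reduced, then $\bm\Phi(F)\ne0$.
\end{lemma}

\begin{proof}
Sorting the exponents of $F$ by their residues modulo $\bm n$, write
\[
F=\sum_{\bm a\in\Delta(\bm n)}f_{\bm a}(x_1^{n_1},\ldots,x_m^{n_m})\,\bm x^{\bm a}
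\]
with ordinary commutative polynomials $f_{\bm a}\in\LL[y_1,\ldots,y_m]$. By \eqref{eq:monomials} and \eqref{eq:norm},
\[
\Phi_{\bm j}(F)=\sum_{\bm a\in\Delta(\bm n)}f_{\bm a}(\lambda_{1,j_1},\ldots,\lambda_{m,j_m})\,\gamma_{\bm j,\bm a}\,\bm\sigma^{\bm a}.
\]
By Artin's theorem, it suffices to find $\bm a$ and $\bm j$ with $f_{\bm a}(\lambda_{1,j_1},\ldots,\lambda_{m,j_m})\ne0$.

Let $\LM(F)=\bm x^{\bm u}$ and write $u_i=a_i+n_ib_i$ with $0\le a_i<n_i$. Then $b_i<t_i$, and the lexicographic leading monomial of $f_{\bm a}$ is $y_1^{b_1}\cdots y_m^{b_m}$. The coefficient of $y_1^{b_1}\cdots y_{m-1}^{b_{m-1}}$ in $f_{\bm a}$ is thus a polynomial in $y_m$ of degree $b_m<t_m$, so it is nonzero at one of the $t_m$ distinct elements $\lambda_{m,j}$. Substituting this element for $y_m$ leaves a polynomial with leading monomial $y_1^{b_1}\cdots y_{m-1}^{b_{m-1}}$. Repeating the step for $y_{m-1},\ldots,y_1$, we arrive at a nonzero constant.
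\end{proof}

\begin{theorem}[{Representation Theorem, \cite[Theorem~3.6]{NZ}}]\label{thm:representation}
The map $\bm\Phi$ induces an $\LL$-linear ring isomorphism
\[
\Lx/H_\Lambda\cong\End_{\K}(\LL)^t,
\]
and the classes of the reduced monomials form an $\LL$-basis of the quotient.
\end{theorem}

\begin{proof}
By \eqref{eq:norm}, each $\Phi_{\bm j}$ kills a factor of each $H_i$, so $\bm\Phi$ is defined on the quotient. A monomial that is not reduced has the form $\bm x^{\bm v}x_i^{\nu_i}$, and
\begin{equation}\label{eq:reduction}
\bm x^{\bm v}x_i^{\nu_i}\equiv\bm x^{\bm v}(x_i^{\nu_i}-H_i)\pmod{H_\Lambda},
\end{equation}
where the right-hand side has smaller total degree. Hence, the $Nt$ reduced monomials span the quotient. Their images are linearly independent by Lemma~\ref{lem:nonvanishing}, and $\dim_{\LL}\End_{\K}(\LL)^t=Nt$. Both claims follow.
\end{proof}

\section{Parameters of sum-rank Reed--Muller-type codes}\label{sec:codes}

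By Theorem~\ref{thm:representation}, the $\LL$-subspaces of $\Lx/H_\Lambda$ are sum-rank metric codes with $t$ blocks of size $N\times N$. We consider the two families introduced in \cite{NZ}.

\begin{definition}\label{def:codes}
A set $D\subseteq\Delta(\bm\nu)$ is a \textbf{lower set} if, together with any $\bm u$, it contains all $\bm v\in\mathbb N^m$ with $\bm v\le\bm u$. The \textbf{lower-set code} of a nonempty lower set $D$ and the \textbf{sum-rank Reed--Muller-type code} of order $r\in\mathbb N$ are
\[
\SRRM_{\LK}(D):=\Span_{\LL}\{\bm x^{\bm u}+H_\Lambda\mid\bm u\in D\},
\qquad
\SRRM_{\LK}(r,m):=\{F+H_\Lambda\mid\deg F\le r\}.
\]
\end{definition}

\subsection{Two interpolation bounds for the sum-rank weight}

For the lower bound, we interpolate on the image of the given polynomial.

\begin{proposition}\label{prop:lower}
Let $0\ne F\in\Lx$, and suppose that $\LM(F)=\bm x^{\bm u}$ is reduced. Then
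\[
\srk(F)\ge\prod_{i=1}^m(\nu_i-u_i).
\]
\end{proposition}

\begin{proof}
For each $\bm j\in J$, let $Z_{\bm j}$ be a $\K$-basis of the image of $\Phi_{\bm j}(F)$. Consider a polynomial $A=\sum_{\bm v\in\Delta(\bm\nu-\bm u)}c_{\bm v}\bm x^{\bm v}$ with unknown coefficients $c_{\bm v}\in\LL$, subject to
\[
\Phi_{\bm j}(A)(z)=\sum_{\bm v}c_{\bm v}\,\Phi_{\bm j}(\bm x^{\bm v})(z)=0
\qquad\text{for all }\bm j\in J,\ z\in Z_{\bm j}.
\]
These are $\srk(F)$ homogeneous linear equations over $\LL$ in $\prod_i(\nu_i-u_i)$ unknowns. If the claim fails, they have a solution $A\ne0$. Being $\K$-linear, $\Phi_{\bm j}(A)$ then vanishes on the whole image of $\Phi_{\bm j}(F)$, so $\bm\Phi(AF)=0$. However, \eqref{eq:LM} gives $\LM(AF)=\bm x^{\bm v+\bm u}$ for some $\bm v\in\Delta(\bm\nu-\bm u)$, and this monomial is reduced. This contradicts Lemma~\ref{lem:nonvanishing}.
\end{proof}

For the upper bound, we interpolate in each variable separately.

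\begin{proposition}\label{prop:upper}
For every $\bm u\in\Delta(\bm\nu)$, there is a nonzero $F\in\Span_{\LL}\{\bm x^{\bm v}\mid\bm v\le\bm u\}$ with
\[
\srk(F)\le\prod_{i=1}^m(\nu_i-u_i).
\]
\end{proposition}

\begin{proof}
For each $i$, fix a $\K$-basis $\mathcal B_i$ of $\E_i$, and mark $u_i$ of the $\nu_i$ pairs $(j,\beta)\in\{1,\ldots,t_i\}\times\mathcal B_i$. Consider $P_i=\sum_{k=0}^{u_i}c_kx_i^k$ with unknown coefficients $c_k\in\E_i$, subject to
\[
P_i(\alpha_{i,j}\sigma_i)(\beta):=\sum_{k=0}^{u_i}c_k\,(\alpha_{i,j}\sigma_i)^k(\beta)=0
\qquad\text{for all marked pairs }(j,\beta).
\]
These are $u_i$ homogeneous linear equations over $\E_i$ in $u_i+1$ unknowns, so they have a solution $P_i\ne0$. The product $F:=P_1\cdots P_m$ is nonzero, and all its exponents $\bm v$ satisfy $\bm v\le\bm u$.

The operator $P_i(\alpha_{i,j}\sigma_i)$ maps $\E_i$ into itself, and it is $\E_h$-linear for $h\ne i$ because $\sigma_i$ fixes $\E_h$. Applying the factors of $F$ one at a time, we therefore obtain
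\begin{equation}\label{eq:product}
\Phi_{\bm j}(F)(\beta_1\cdots\beta_m)=\prod_{i=1}^mP_i(\alpha_{i,j_i}\sigma_i)(\beta_i)
\qquad\text{for all }\bm j\in J,\ \beta_i\in\mathcal B_i.
\end{equation}
For fixed $\bm j$, these values span the image of $\Phi_{\bm j}(F)$, by \eqref{eq:span}. Hence, $\srk(F)$ is at most the number of tuples $(\bm j,\beta_1,\ldots,\beta_m)$ for which \eqref{eq:product} is nonzero. In such a tuple none of the pairs $(j_i,\beta_i)$ is marked, which leaves at most $\prod_i(\nu_i-u_i)$ possibilities.
\end{proof}

\begin{example}
We take the running example of \cite{NZ}. Let $\K=\mathbb Q$ and $\LL=\mathbb Q(\sqrt2,\sqrt3)$, with $\E_1=\mathbb Q(\sqrt2)$ and $\E_2=\mathbb Q(\sqrt3)$. Choose
\[
(\alpha_{1,1},\alpha_{1,2})=(1,1+\sqrt2),\qquad(\alpha_{2,1},\alpha_{2,2})=(1,1+\sqrt3).
\]
The norms are $(1,-1)$ and $(1,-2)$, and $\bm\nu=(4,4)$. The polynomial $F=(1+x_1)(1+x_2)$ has leading monomial $x_1x_2$, so $\srk(F)\ge9$ by Proposition~\ref{prop:lower}. Since $\id+\sigma_1$ kills $\sqrt2$ and $\id+\sigma_2$ kills $\sqrt3$, it also arises in the proof of Proposition~\ref{prop:upper}, with marked pairs $(1,\sqrt2)$ and $(1,\sqrt3)$. Thus, $\srk(F)=9$, in agreement with the rank of the $16\times16$ Dickson matrix in \cite[Example~4.3]{NZ}.
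\end{example}

\subsection{Dimension and minimum distance}

The two bounds together determine the minimum distance of every lower-set code.

\begin{theorem}[{\cite[Theorem~5.16]{NZ}}]\label{thm:lower-set}
For every nonempty lower set $D\subseteq\Delta(\bm\nu)$,
\[
\dim_{\LL}\SRRM_{\LK}(D)=\#D,
\qquad
d_{\min}\bigl(\SRRM_{\LK}(D)\bigr)=\min_{\bm u\in D}\prod_{i=1}^m(\nu_i-u_i).
\]
\end{theorem}

\begin{proof}
The dimension is given by Theorem~\ref{thm:representation}. Every nonzero codeword is represented by a polynomial whose leading exponent lies in $D$, so Proposition~\ref{prop:lower} bounds its weight from below by the stated minimum. Now apply Proposition~\ref{prop:upper} to a vector $\bm u\in D$ that attains the minimum. The resulting polynomial has all its exponents in $D$, since $D$ is a lower set. It represents a nonzero codeword, by Theorem~\ref{thm:representation}, and its weight is at most the stated minimum.
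\end{proof}

For the codes of bounded total degree, it only remains to evaluate this minimum. The computation is well known \cite{AF,BCPS2018}, and we include it for completeness.

\begin{theorem}[{\cite[Proposition~5.5 and Theorem~5.12]{NZ}}]\label{thm:total-degree}
Number the variables so that $\nu_1\ge\cdots\ge\nu_m$, and let $0\le r<\sum_i(\nu_i-1)$. Let $s\in\{1,\ldots,m\}$ and $\ell$ be the unique integers with
\[
r=\sum_{i=s+1}^m(\nu_i-1)+\ell,\qquad0\le\ell<\nu_s-1.
\]
Then, with $[z^h]$ denoting the coefficient of $z^h$,
\[
\dim_{\LL}\SRRM_{\LK}(r,m)=\sum_{h=0}^r[z^h]\prod_{i=1}^m\frac{1-z^{\nu_i}}{1-z},
\qquad
d_{\min}\bigl(\SRRM_{\LK}(r,m)\bigr)=(\nu_s-\ell)\prod_{i=1}^{s-1}\nu_i.
\]
For $r\ge\sum_i(\nu_i-1)$, the code is the whole space and has minimum distance $1$.
\end{theorem}

\begin{proof}
The reduction \eqref{eq:reduction} lowers the total degree, so the code equals $\SRRM_{\LK}(D_r)$ for the lower set $D_r:=\{\bm u\in\Delta(\bm\nu)\mid|\bm u|\le r\}$. This gives the last assertion. It also gives the dimension, because $\sum_{\bm u\in\Delta(\bm\nu)}z^{|\bm u|}=\prod_i(1-z^{\nu_i})/(1-z)$.

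By Theorem~\ref{thm:lower-set}, the distance is the least value of $w_1\cdots w_m$, where $\bm w=\bm\nu-\bm u$ and $\bm u\in D_r$. Take the lexicographically largest minimizer $\bm w$. Then $|\bm u|=r$, since otherwise some $w_i>1$ could be lowered. Also $w_1\ge\cdots\ge w_m$, since a pair $w_i<w_h$ with $i<h$ could be swapped, as $w_h\le\nu_h\le\nu_i$. Let $k$ be the last index with $w_k>1$; it exists because $r<\sum_i(\nu_i-1)$. If $w_i<\nu_i$ for some $i<k$, then replacing $(w_i,w_k)$ by $(w_i+1,w_k-1)$ lowers the product, because $w_i\ge w_k$. Hence,
\[
\bm w=(\nu_1,\ldots,\nu_{k-1},w_k,1,\ldots,1),\qquad 1<w_k\le\nu_k,
\]
and $|\bm u|=r$ forces $k=s$ and $w_k=\nu_s-\ell$.
\end{proof}

\section{Comparison with the previous approach}\label{sec:comparison}

The proof of the main results is now complete. In this section we relate it to the tools of \cite{NZ}.

\subsection{Recovering the Dickson--Moore rank identities}

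Let $F\in\Lx/H_\Lambda$. Its \textbf{Dickson matrix} $\mathcal D(F)$ has as columns the coordinate vectors of the classes $\bm x^{\bm u}F$, $\bm u\in\Delta(\bm\nu)$, in the basis of reduced monomials. Fix a $\K$-basis $e_1,\ldots,e_N$ of $\LL$, and define $v\in\LL^{Nt}$ by $v_{\bm j,k}:=\Phi_{\bm j}(F)(e_k)$. By Theorem~\ref{thm:representation}, every vector of $\LL^{Nt}$ arises in this way. The \textbf{generalized Moore matrix} of $v$ is
\[
\mathcal M(v):=\bigl(\gamma_{\bm j,\bm u}\,\bm\sigma^{\bm u}(v_{\bm j,k})\bigr)_{\bm u\in\Delta(\bm\nu),\ (\bm j,k)\in J\times\{1,\ldots,N\}}.
\]

\begin{proposition}[{\cite[Theorems~4.8 and~4.9]{NZ}}]\label{prop:dickson-moore}
We have $\rk_{\LL}\mathcal D(F)=\rk_{\LL}\mathcal M(v)=\srk(F)$.
\end{proposition}

\begin{proof}
By \eqref{eq:monomials}, row $\bm u$ of $\mathcal M(v)$ lists the values $\Phi_{\bm j}(\bm x^{\bm u}F)(e_k)$. Thus, the rows of $\mathcal M(v)$ and the columns of $\mathcal D(F)$ are the coordinate vectors of the same elements $\bm\Phi(\bm x^{\bm u})\bm\Phi(F)$ in two $\LL$-bases of $\End_{\K}(\LL)^t$. By Theorem~\ref{thm:representation}, these elements span
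\[
\prod_{\bm j\in J}\End_{\K}(\LL)\circ\Phi_{\bm j}(F)\cong\prod_{\bm j\in J}\Hom_{\K}\bigl(\Phi_{\bm j}(F)(\LL),\LL\bigr),
\]
which has dimension $\srk(F)$ over $\LL$.
\end{proof}

\subsection{Differences between the two proofs}

Table~\ref{tab:comparison} lists the tools used at each step.

\begin{table}[H]
\centering
\begin{tabularx}{\textwidth}{@{}l X X@{}}
\toprule
\textbf{Step} & \textbf{Proof in \cite{NZ}} & \textbf{Present proof}\\
\midrule
Representation
& The one-block theorem of \cite{ACLN}, twisting automorphisms, comaximal ideals and the Chinese Remainder Theorem
& Lemma~\ref{lem:nonvanishing} and a dimension count\\[2mm]
Formula for the weight
& A trace argument and Vandermonde elimination for Moore matrices, followed by the Dickson--Moore correspondence
& Not needed\\[2mm]
Lower bound
& The formula for the weight, and control of leading terms under reduction modulo $H_\Lambda$
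& Lemma~\ref{lem:nonvanishing} and one linear system\\[2mm]
Sharpness
& Right divisors of $H_i$ in every degree, colon ideals, and the formula for the weight
& One linear system per variable, and a count of nonzero values\\
\bottomrule
\end{tabularx}
\caption{Ingredients of the two proofs.}
\label{tab:comparison}
\end{table}

There are two reasons for the saving. First, each half of the distance formula requires only an inequality. In Proposition~\ref{prop:lower}, we need to know how many equations there are, but not that they are independent; their independence is the content of the Moore rank theorem. In Proposition~\ref{prop:upper}, we need the $P_i$ to vanish at the marked pairs, but we need neither their exact degrees nor their exact kernels. Second, Lemma~\ref{lem:nonvanishing} restricts only the leading monomial. It therefore applies to the product $AF$ as it stands, with no reduction modulo $H_\Lambda$, and so the same lemma serves for both the representation and the distance bound.

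\begin{thebibliography}{99}

\bibitem{ABP}
G.~Alon, A.~Behajaina, and E.~Paran.
The Combinatorial Nullstellensatz, Chevalley--Warning theorem and weak Finitesatz in skew polynomial rings.
arXiv:2508.07257, 2025.

\bibitem{Alon}
N.~Alon.
Combinatorial Nullstellensatz.
\emph{Combin. Probab. Comput.}, 8:7--29, 1999.

\bibitem{AF}
N.~Alon and Z.~F\"uredi.
Covering the cube by affine hyperplanes.
\emph{European J. Combin.}, 14(2):79--83, 1993.

\bibitem{ACLN}
D.~Augot, A.~Couvreur, J.~Lavauzelle, and A.~Neri.
Rank-metric codes over arbitrary Galois extensions and rank analogues of Reed--Muller codes.
\emph{SIAM J. Appl. Algebra Geom.}, 5(2):165--199, 2021. arXiv:2006.14489.

\bibitem{BC2025}
E.~Berardini and X.~Caruso.
Reed--Muller codes in the sum-rank metric.
\emph{J. Algebra Appl.}, 2025. arXiv:2405.09944.

\bibitem{BCPS2018}
A.~Bishnoi, P.~L. Clark, A.~Potukuchi, and J.~R. Schmitt.
On zeros of a polynomial in a finite grid.
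\emph{Combin. Probab. Comput.}, 27(3):310--333, 2018. arXiv:1508.06020.

\bibitem{CLMS2021}
E.~Camps, H.~H. L\'opez, G.~L. Matthews, and E.~Sarmiento.
Polar decreasing monomial-Cartesian codes.
\emph{IEEE Trans. Inform. Theory}, 67(6):3664--3674, 2021. arXiv:2002.00325.

\bibitem{GH2000}
O.~Geil and T.~H{\o}holdt.
Footprints or generalized Bezout's theorem.
\emph{IEEE Trans. Inform. Theory}, 46(2):635--641, 2000.

\bibitem{GT2013}
O.~Geil and C.~Thomsen.
Weighted Reed--Muller codes revisited.
\emph{Des. Codes Cryptogr.}, 66:195--220, 2013.

\bibitem{K1992}
R.~K\"otter.
A unified description of an error locating procedure for linear codes.
In \emph{Proc. Algebraic and Combinatorial Coding Theory}, Voneshta Voda, pages 113--117, 1992.

\bibitem{Lang}
S.~Lang.
\emph{Algebra}.
Springer, revised third edition, 2002.

\bibitem{LRMV2014}
H.~H. L\'opez, C.~Renter\'ia-M\'arquez, and R.~H. Villarreal.
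Affine Cartesian codes.
\emph{Des. Codes Cryptogr.}, 71(1):5--19, 2014. arXiv:1202.0085.

\bibitem{MP2018}
U.~Mart\'inez-Pe\~nas.
Skew and linearized Reed--Solomon codes and maximum sum rank distance codes over any division ring.
\emph{J. Algebra}, 504:587--612, 2018. arXiv:1710.03109.

\bibitem{MPP2017}
U.~Mart\'inez-Pe\~nas and R.~Pellikaan.
Rank error-correcting pairs.
\emph{Des. Codes Cryptogr.}, 84:261--281, 2017. arXiv:1512.08144.

\bibitem{NZ}
A.~Neri and G.~Zampella.
Sum-rank analogues of Reed--Muller codes over Abelian Galois extensions.
arXiv:2610.31358, 2026.

\bibitem{P1992}
R.~Pellikaan.
On decoding by error location and dependent sets of error positions.
\emph{Discrete Math.}, 106/107:369--381, 1992.

\end{thebibliography}
\end{document}
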